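\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf u}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

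\title[Fully localised steady Navier--Stokes flows]{Fully localised steady solutions to the Navier--Stokes equations near a linearly stable shear flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the three-dimensional Navier--Stokes equations in a horizontally unbounded, vertically periodic layer, driven by the helical analogue of Kolmogorov's force. The laminar shear flows are parametrised by their mean vertical velocity. For every forcing amplitude above the critical one, we construct a family of smooth steady solutions which converge exponentially, in all horizontal directions, to a laminar flow, and we prove that this laminar flow is linearly stable. Such doubly localised equilibria have been computed for several shear flows, but earlier rigorous constructions are periodic or invariant in at least one horizontal direction. We find the leading order terms of the solutions explicitly, and show that they have a real unstable eigenvalue. The proofs use no computer assistance.
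\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Many viscous shear flows become turbulent at Reynolds numbers for which they are linearly stable. This subcritical transition is now largely studied through \emph{exact coherent states}, that is, steady or travelling solutions of the Navier--Stokes equations which coexist with the stable laminar flow. See \cite{Nagata} for the first example in plane Couette flow, and \cite{KUV} for a survey.

In a wide domain, transition begins in isolated spots surrounded by laminar flow. It is therefore natural to look for coherent states with the same property. States localised in one direction were computed in \cite{SGB,AMRH}, and Brand and Gibson \cite{BG} went on to compute an equilibrium of plane Couette flow which is localised in both unbounded directions. On the rigorous side, the following basic question has, to our knowledge, remained open: \emph{is there a linearly stable shear flow for which the three-dimensional Navier--Stokes equations have a non-trivial steady perturbation decaying in both horizontal directions?} One difficulty is that spatial dynamics, the usual tool for localised solutions, is suited to domains with a single unbounded direction.

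We answer this question affirmatively for the planar helical flow with a uniform cross-flow. The perturbations that we construct decay exponentially, and so have finite energy, and they occur at arbitrarily large Reynolds numbers.

\subsection{The problem}

The fluid occupies $\Omega=\R^2\times\T$, where $\T=\R/2\pi\mathbb Z$. We call $x\in\R^2$ the horizontal variable and $y\in\T$ the vertical variable, and split vectors accordingly as $u=(u_h,u_3)$. Let $e(y)=(\cos y,\sin y)$, and write $b^\perp=(-b_2,b_1)$ for $b\in\C^2$. In units for which the viscosity is $1$, the equations are
\begin{subequations}\label{eqn:NS}
\begin{align}
\partial_\tau\bu+(\bu\cdot\nabla)\bu-\Delta\bu+\nabla p&=(Fe(y),0),\\
\dv\bu&=0,
\end{align}
\end{subequations}
where $\tau$ is time and $F>0$ is a constant. Both $\bu$ and $p$ are periodic in $y$.

The force does not determine the mean velocity. For every $V\in\R$ there is a \emph{laminar flow}
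\begin{equation}\label{eqn:laminar}
U=(U_h(y),V),\qquad U_h=\frac{F}{1+V^2}\big(e-Ve^\perp\big),
\end{equation}
which solves \eqref{eqn:NS} with $p=0$. Its horizontal speed
\[
R=|U_h|=\frac{F}{\sqrt{1+V^2}}
\]
is the Reynolds number of the shear. Writing $2u\odot w=u\otimes w+w\otimes u$, the equations linearised about $U$ are
\begin{equation}\label{eqn:lin}
\partial_\tau u+Lu+\nabla p=0,\quad \dv u=0,\qquad\text{where}\quad Lu=\dv(2U\odot u)-\Delta u .
\end{equation}
A \emph{normal mode} is a non-zero solution of \eqref{eqn:lin} of the form $e^{\sigma\tau+ik\cdot x}u(y)$, with $k\in\R^2$ and a pressure of the same form. We say that $U$ is \emph{linearly stable} if $\Re\sigma<0$ for every normal mode with $k\neq0$, and for every normal mode with $k=0$ and zero mean. The modes left out are those which change the mean velocity of the whole layer. A steady solution $\bu\neq U$ is \emph{fully localised} if $\bu-U\to0$ as $|x|\to\infty$, uniformly in $y$.

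\subsection{Main results}

For $F>\sqrt2$ we define
\begin{equation}\label{eqn:constants}
V_*=\Big(\frac F{\sqrt2}-1\Big)^{1/2},\qquad a=\frac{2V_*}{1+V_*^2},\qquad d=\frac{3+V_*^2}{1+V_*^2}\in(1,3).
\end{equation}
We parametrise the mean velocities $V\geq V_*$ by $\eps\in[0,1)$, where
\begin{equation}\label{eqn:eps}
\eps^2=1-\frac{R^2}{2(1+V^2)}=1-\frac{F^2}{2(1+V^2)^2}.
\end{equation}
Thus $V=V_*+\cO(\eps^2)$. Let $Q$ be the positive, radial, decaying solution of
\begin{equation}\label{eqn:Q}
-\Delta Q+Q=Q^2\quad\text{in }\R^2 .
\end{equation}

\begin{thm}\label{thm:main}
Fix $F>\sqrt2$.
\begin{enumerate}[label=\rm(\alph*)]
\item\label{thm:main:stable} For every $V\geq V_*$, the laminar flow \eqref{eqn:laminar} is linearly stable.
\item\label{thm:main:exist} Let $V>V_*$ be given by \eqref{eqn:eps}. For all sufficiently small $\eps>0$, there is a smooth, fully localised, steady solution $\bu^\eps$ of \eqref{eqn:NS}, which satisfies
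\begin{equation}\label{eqn:asym}
\Big|\bu^\eps(x,y)-U(y)+\frac{\eps^2}{a}\,Q\Big(\frac{\eps x}{\sqrt d}\Big)\,\partial_VU(y)\Big|\leq C\eps^3e^{-\eps|x|/3}
\quad\text{in }\Omega.
\end{equation}
Here $C$ depends only on $F$, and
\begin{equation}\label{eqn:dVU}
\partial_VU=\Big(-\frac{VU_h+U_h^\perp}{1+V^2},\,1\Big).
\end{equation}
\end{enumerate}
\end{thm}

To leading order, the solution is a column of radius $\cO(\eps^{-1})$ in which the vertical flow is slower, and the shear stronger, than in the surrounding fluid.

\begin{rk}
By \eqref{eqn:asym}, the norms of $\bu^\eps-U$ in $L^2(\Omega)$ and $L^\infty(\Omega)$ are of exact order $\eps$ and $\eps^2$ respectively. In particular, the stable flow $U$ has perturbations of finite energy which never decay. The Reynolds number at the bifurcation point is $R=(\sqrt2F)^{1/2}$, which takes every value in $(\sqrt2,\infty)$.
\end{rk}

\begin{rk}
The cross-flow is essential to our construction, since $a$ vanishes with $V_*$, although it is arbitrarily weak when $F$ is close to $\sqrt2$. We also use the absence of walls and the helical symmetry of the force. We do not prove the existence of localised states in plane Couette flow, such as the one computed in \cite{BG}.
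\end{rk}

Small coherent states close to a stable laminar flow are expected to be unstable. We confirm this, and find the growth rate to leading order.

\begin{thm}\label{thm:main2}
Fix $F>\sqrt2$. There is a constant $s_0>0$ such that, for all sufficiently small $\eps>0$, the linearisation of \eqref{eqn:NS} about $\bu^\eps$ has a solution $e^{\sigma\tau}\varphi$ with $0\neq\varphi\in H^1(\Omega)$, where $\sigma$ is real and
\[
\sigma=(s_0+o(1))\,\eps^4\quad\text{as }\eps\to0 .
\]
\end{thm}

The constant $s_0$ is characterised in Lemma~\ref{lem:s0}.

\subsection{Related work}

Most of what is known about exact coherent states is numerical. In addition to the papers above, we mention the doubly localised periodic orbits of Zammert and Eckhardt \cite{ZE} in plane Poiseuille flow. Very recently, Bian, Grenier, Iooss and Yang \cite{BGIY} reported computer-assisted constructions of steady states in plane Couette flow, and of travelling waves in a pipe, at all large Reynolds numbers. Their solutions are periodic in every unbounded direction.

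Our problem is most closely related to Kolmogorov flow, where the force is $F\cos y$ in one fixed direction. Meshalkin and Sinai \cite{MS} used continued fractions to find its long-wave instability at $R=\sqrt2$, and Yudovich \cite{Yudovich} constructed the bifurcating periodic flows. Nepomnyashchii \cite{Nepomnyashchii} and Sivashinsky \cite{Sivashinsky} formally derived an equation of Cahn--Hilliard type near this threshold. In that language, our solutions are critical nuclei close to the spinodal. Afendikov and Mielke \cite{AM05}, and Afendikov, Fiedler and Liebscher \cite{AFL}, used spatial dynamics to describe the small bounded steady flows in two dimensions near the threshold, which include fronts and pulses. Afendikov and Mielke \cite{AM01} also studied pulses near the instability threshold of plane Poiseuille flow. These are the closest rigorous results that we know of, and the solutions in them are localised in only one direction. Hiruta and Toh \cite{HT15,HT18} treated the flow rate across the shear as a control parameter in two-dimensional Kolmogorov flow. They observed that it can stabilise the laminar state, and numerically found solitary solutions and subcritical transition.

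When $V=0$, \eqref{eqn:laminar} is a single Beltrami wave, known as the planar helical flow. Its stability threshold in a periodic box is studied by Shi and Wang \cite{SW}. For negative effective viscosity in Beltrami flows, see \cite{BY}.

Fully localised solutions are known for some inviscid problems, notably gravity-capillary water waves \cite{GS}, where a variational structure is available. We instead write the problem as a fixed point equation involving Fourier multipliers, and show that it converges in norm in the long-wave limit. This strategy follows the work of Friesecke and Pego \cite{FP} on lattice solitary waves.

\subsection{Outline of the paper}

In Section~\ref{sec:prelims} we introduce the symmetry and the function spaces, and record the Orr--Sommerfeld and Squire equations. In Section~\ref{sec:reformulation} we solve for the part of the flow which oscillates in $y$, and obtain exact equations for the mean flow. In Section~\ref{sec:reduction} we prove Theorem~\ref{thm:main}. We first show that an effective viscosity is positive at all non-zero wavenumbers, which gives linear stability. We then use the symmetry to integrate the mean equations without loss of decay, and pass to the limit $\eps\to0$. In Section~\ref{sec:instability} we prove Theorem~\ref{thm:main2}. The appendix contains the proof of the integration lemma.

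\section{Preliminaries}\label{sec:prelims}

From now on $F>\sqrt2$ is fixed, and constants may depend on it. We write $\av g$ for the mean of $g$ over $y\in\T$, and $\Pi g=g-\av g$. By $\partial_y^{-1}g$ we mean the primitive of $\Pi g$ with zero mean. For a matrix field $g$, we set $(\dv g)_i=\sum_j\partial_jg_{ij}$, and let $g_{hh}$ be its horizontal $2\times2$ block.

Let $\rho_\theta$ be the rotation through an angle $\theta$ about the vertical axis. Both \eqref{eqn:NS} and $U$ are invariant under the screw motions
\begin{equation}\label{eqn:screw}
u(x,y)\mapsto\rho_\theta\,u(\rho_{-\theta}x,y-\theta).
\end{equation}
We call a scalar, vector or matrix field \emph{helical} if it is invariant under the natural action of these motions. The mean of a helical field is \emph{equivariant} under rotations of $\R^2$. In particular, equivariant scalars are radial. An equivariant, divergence-free, planar vector field in $L^2$ is \emph{azimuthal}, that is, tangent to the circles centred at the origin.

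Our function spaces use the slow variable $X=\eps x$, with dual variable $K$. For integers $j\geq0$, let $\cH^j$ be the space of functions on $\R^2$ with finite norm
\[
\|g\|_{\cH^j}=\sum_{|\nu|\leq j}\big\|e^{(|X_1|+|X_2|)/3}\,\partial^\nu g\big\|_{L^2(\R^2)} .
\]
Let $\cX^j$ be the corresponding space of functions with values in $H^1(\T)$, and let $\cX$ be the closed subspace of real helical vector fields in $\cX^2$. Since $H^1(\T)$ is an algebra, Sobolev embedding shows that multiplication is bounded from $\cX^2\times\cX^j$ to $\cX^j$ for $j=0,1,2$. This remains true if the weight is removed from either one of the two factors. We also have
\begin{equation}\label{eqn:embedding}
|g(X,y)|\leq Ce^{-|X|/3}\|g\|_{\cX^2}.
\end{equation}
The norm of $\cH^j$ is equivalent to the sum of the $H^j$ norms of the four functions $e^{(\pm X_1\pm X_2)/3}g$. Hence, by the Paley--Wiener theorem, a Fourier multiplier which is analytic near the tube
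\[
\mathcal T=\{K\in\C^2\mid |\Im K_1|,|\Im K_2|\leq\tfrac13\},
\]
and bounded there by $A(1+|K|)^{j-l}$, maps $\cH^j$ to $\cH^l$ with norm $\cO(A)$. The same holds for $\cX^j$ and multipliers whose values are operators on $H^1(\T)$. Notice that for $K\in\mathcal T$,
\begin{equation}\label{eqn:tube}
\Re(1+dK\cdot K)\geq\tfrac13+|\Re K|^2,
\end{equation}
where, here and below, the dot product is bilinear.

Inverting the Laplacian usually destroys exponential decay. The next lemma says that this does not happen for equivariant data in divergence form.

\begin{lem}\label{lem:integrate}
There are linear maps $\cJ$ and $\cK$, bounded from $\cH^j$ to $\cH^{j+1}$ for $j=0,1$, with the following properties.
\begin{enumerate}[label=\rm(\alph*)]
\item $\cJ$ takes equivariant planar vector fields to radial functions, and $\Delta\cJ\Phi=\dv\Phi$.
\item $\cK$ takes equivariant symmetric $2\times2$ matrix fields to equivariant azimuthal vector fields, and $\Delta\cK\Sigma-\dv\Sigma$ is a gradient.
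\end{enumerate}
\end{lem}
\begin{proof}
See Appendix~\ref{sec:appendix}.
\end{proof}

We will use the following known facts about \eqref{eqn:Q}; see \cite{Kwong,Weinstein} and \cite[Section~2]{CGNT}.

\begin{thm}[The ground state]\label{thm:Q}
Equation \eqref{eqn:Q} has a unique positive radial solution $Q\in H^1(\R^2)$. It is smooth, and it and its derivatives are $\cO(e^{-|X|})$. The operator $1-\Delta-2Q$ on $L^2(\R^2)$ has exactly one negative eigenvalue, counted with multiplicity, and its kernel is spanned by $\partial_1Q$ and $\partial_2Q$.
\end{thm}

In particular, this kernel contains no non-zero radial function. We write $Q_d(X)=Q(X/\sqrt d)$. Since $\sqrt2/3<1/\sqrt3<1/\sqrt d$, we have $Q_d\in\cH^2$.

Finally, we record the Orr--Sommerfeld and Squire equations. Whenever a wavevector $k$ is fixed, we omit the factor $e^{ik\cdot x}$, so that $\nabla=(ik,\partial_y)$, and we write $t=k\cdot k$. For real $k\neq0$ we put
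\[
\beta=\tfrac12R\sqrt t,
\]
and in the next lemma we choose the origin of $y$ so that $k\cdot U_h=2\beta\cos y$.

\begin{lem}\label{lem:OS}
Let $k\in\R^2\setminus\{0\}$, and suppose that $\sigma u+Lu+\nabla p=b$ and $\dv u=0$, where $b\in\C^3$ does not depend on $y$. Write $u_3=\sum v_ne^{iny}$ and $\omega_n=(n^2+t-1)v_n$. Then
\begin{equation}\label{eqn:OS}
(n^2+t)(\sigma+n^2+t+inV)v_n+i\beta(\omega_{n-1}+\omega_{n+1})=tb_3\delta_{n0}.
\end{equation}
If $b=0$ or $v_0=0$, then
\begin{equation}\label{eqn:OSenergy}
\sum_n(\Re\sigma+n^2+t)(n^2+t)(n^2+t-1)|v_n|^2=0 .
\end{equation}
If $u_3=0$, then $u=(\chi(y)k^\perp,0)$, where
\begin{equation}\label{eqn:Squire}
\av{|\chi'|^2+(\Re\sigma+t)|\chi|^2}=t^{-1}\Re\big(\av{\bar\chi}\,k^\perp\cdot b_h\big).
\end{equation}
\end{lem}
\begin{proof}
We have $Lu=(U\cdot\nabla)u+u_3U'-\Delta u$, and so $\dv Lu=2(ik\cdot U_h')u_3$. Apply the operator $f\mapsto\Delta f_3-\partial_y\dv f$, which annihilates gradients. Since $U_h''=-U_h$, we obtain
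\[
(\sigma+V\partial_y-\Delta)\Delta u_3+(ik\cdot U_h)(\Delta u_3+u_3)=-tb_3 ,
\]
which is \eqref{eqn:OS}. Multiplying \eqref{eqn:OS} by $\bar\omega_n$, summing, and taking real parts gives \eqref{eqn:OSenergy}.

If $u_3=0$ then $k\cdot u_h=0$, and the component of the equation along $k^\perp$ is
\[
(\sigma+V\partial_y-\partial_y^2+t+ik\cdot U_h)\chi=t^{-1}k^\perp\cdot b_h .
\]
Multiplying by $\bar\chi$ and taking the real part of the mean gives \eqref{eqn:Squire}.
\end{proof}

\section{Reformulation}\label{sec:reformulation}

In this section $V\in[V_*,V_*+1]$, and all bounds are uniform in $V$.

\subsection{Solving for the oscillating part}

Given $k\in\R^2$ and a $3\times3$ matrix field $g\in H^1(\T)$, consider the problem
\begin{equation}\label{eqn:cell}
\Pi(Lw+\dv g)+\nabla p=0,\qquad\dv w=0,\qquad\av w=0,\qquad\av p=0 .
\end{equation}

\begin{lem}\label{lem:S}
Problem \eqref{eqn:cell} has a unique solution $w=S(k)g\in H^1(\T)$. For some $\delta>0$, the operators $S(k)$ extend analytically to $|\Im k|<\delta$. On this set, $S$ and its first derivatives in $k$ and $V$ are uniformly bounded operators on $H^1(\T)$.
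\end{lem}
\begin{proof}
For $|\Im k|\leq\frac12$ and integers $n\neq0$, the vector $\kappa=(k,n)$ satisfies $|\kappa\cdot\kappa|\geq\frac12|\kappa|^2$. Define $S^0(k)$ on Fourier coefficients by $(S^0g)_0=0$ and
\[
(S^0g)_n=-\frac{i}{\kappa\cdot\kappa}\Big(I-\frac{\kappa\otimes\kappa}{\kappa\cdot\kappa}\Big)g_n\kappa,\qquad n\neq0 .
\]
This is an analytic family of compact operators on $H^1(\T)$, with norm $\cO((1+|k|)^{-1})$. For real $k$, \eqref{eqn:cell} is equivalent to
\begin{equation}\label{eqn:cell2}
w-S^0(k)(2U\odot w)=S^0(k)g .
\end{equation}
The operator on the left is Fredholm of index $0$. We claim it is injective for real $k$, so let $w$ solve \eqref{eqn:cell} with $g=0$. If $k\neq0$, then Lemma~\ref{lem:OS} applies with $\sigma=0$, $b=\av{Lw}$ and $v_0=0$. Identity \eqref{eqn:OSenergy} gives $w_3=0$, and then \eqref{eqn:Squire} gives $w=0$, as $\av\chi=0$. If $k=0$, then $w_3$ is constant, hence zero, and $Vw_h'-w_h''=0$ gives $w_h=0$.

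For large $|k|$, the inverse is uniformly bounded by a Neumann series. The remaining real $k$, and the values of $V$, form a compact set, so the inverse exists and is uniformly bounded when $|\Im k|$ is small. We use \eqref{eqn:cell2} to define $S(k)$ for these $k$. After decreasing $\delta$, the bounds on the derivatives follow from Cauchy's estimates, and from differentiating \eqref{eqn:cell2} in $V$.
\end{proof}

By uniqueness, the Fourier multiplier with symbol $S$ preserves real fields and commutes with the screw motions \eqref{eqn:screw}. For $\bar u=(h,m)\in\C^2\times\C$, we define
\[
\Lambda(k)\bar u=\bar u+S(k)(2U\odot\bar u).
\]
When $k$ is real and $k\cdot h=0$, this is the divergence-free field with mean $\bar u$ for which $\Pi Lu$ is a gradient. Differentiating the identity
\begin{equation}\label{eqn:laminarODE}
(V\partial_y-\partial_y^2)U_h=Fe
\end{equation}
in $V$, we see that
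\begin{equation}\label{eqn:Lambda0}
\Lambda(0)(h,m)=(h,0)+m\,\partial_VU .
\end{equation}

The mean of $Lu$ is described by three symbols. The first two, $D$ and $E$, are effective viscosities for the vertical and horizontal mean flows.

\begin{lem}\label{lem:symbols}
After decreasing $\delta$, there are scalar functions $D(k),E(k)$ and a symmetric $2\times2$ matrix function $T(k)$, analytic on $|\Im k|<\delta$ and bounded there together with their first derivatives in $k$, with the following properties.
\begin{enumerate}[label=\rm(\alph*)]
\item\label{lem:symbols:mean} Let $k\neq0$ be real, $k\cdot h=0$ and $u=\Lambda(k)(h,m)$. Then
\[
\av{Lu}_3=tDm,\qquad\av{Lu}_h=tEh+imTk+ic_0mk,
\]
where $c_0$ is a real number independent of $k$.
\item\label{lem:symbols:DE} $D$ and $E$ are rotation invariant, and near $k=0$ they are analytic functions of $t$. For real $k$ they are real, and $E\geq1$.
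\item\label{lem:symbols:T} $T$ is equivariant, and $|T(k)|\leq C\min(|k|^2,1)$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\av{U_h}=0$ and $k\cdot h=0$, we have
\begin{equation}\label{eqn:meanL}
\av{Lu}_3=tm+\av{(ik\cdot U_h)u_3},\qquad\av{Lu}_h=th+i\av{2U_h\odot u_h}k .
\end{equation}
By linearity we can treat $m$ and $h$ separately.

First take $(h,m)=(0,1)$. We define $tD$ by the first formula in \eqref{eqn:meanL}, and set $T_1(k)=\av{2U_h\odot u_h}$. By symmetry, $tD$ is rotation invariant and $T_1(\rho_\theta k)=\rho_\theta T_1(k)\rho_{-\theta}$. Therefore $T_1$ is even in $k$, and the symmetric matrix $T_1(0)$ equals $c_0I$ for some $c_0$. Then $T=T_1-c_0I$ satisfies \ref{lem:symbols:T}.

Now take $(h,m)=(k^\perp,0)$. Applying Lemma~\ref{lem:OS} with $\sigma=0$ and $b=\av{Lu}$, we find $u=(\chi k^\perp,0)$ with $\av\chi=1$. Hence $\av{Lu}=(tEk^\perp,0)$, where
\[
tE=t+\av{(ik\cdot U_h)(\chi-1)} .
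\]
By \eqref{eqn:Squire}, $t\Re E=\av{|\chi'|^2+t|\chi|^2}\geq t$. By \eqref{eqn:Lambda0}, $\chi-1=\cO(|k|)$, and so $E$ is bounded for small real $k$.

The functions $tD$ and $t^2E=k^\perp\cdot\av{Lu}_h$ extend analytically to complex $k$ through \eqref{eqn:meanL}. Being rotation invariant, they are analytic functions of $t$ near $k=0$, and they vanish at $t=0$ to order at least one and two respectively. So $D$ and $E$ are analytic near $k=0$. On the rest of a sufficiently thin tube, $|t|$ is comparable to $|k|^2$, and analyticity and boundedness follow from Lemma~\ref{lem:S}. Cauchy's estimates bound the derivatives. Finally, for real $k$, replacing $k$ by $-k$ both conjugates $D$ and $E$ and leaves them unchanged, so they are real.
\end{proof}

\subsection{The equations for the mean flow}

We seek steady solutions of the form
\begin{equation}\label{eqn:ansatz}
\bu(x,y)=U(y)+\eps^2u(\eps x,y),\qquad u\in\cX,
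\end{equation}
with $V$ given by \eqref{eqn:eps}. We write $S_\eps,\Lambda_\eps,D_\eps,E_\eps,T_\eps$ for the Fourier multipliers in $X$ obtained by setting $k=\eps K$. In formulas involving the variable $X$, the operators $\nabla$, $\dv$ and $\Delta$ are horizontal and taken with respect to $X$. For a symmetric matrix field $g$ and vector fields $u,\varphi$, we define a mean stress and a mean flux by
\begin{align}
\label{eqn:Sigma}
\Sigma_\eps(g)&=\av{2U_h\odot(S_\eps g)_h+g_{hh}},\\
\label{eqn:Phi}
\Phi_\eps(u,\varphi)&=\big\langle U_h\,\partial_y^{-1}\dv\big(S_\eps(u\odot\varphi)\big)_h\big\rangle
+\tfrac12\big\langle u_h\,\partial_y^{-1}\dv\varphi_h+\varphi_h\,\partial_y^{-1}\dv u_h\big\rangle .
\end{align}

\begin{prop}\label{prop:system}
Let $u\in\cX$, let $M\in\cH^2$ be radial, and let $H\in\cH^2$ be equivariant and azimuthal. Suppose that
\begin{subequations}\label{eqn:system}
\begin{gather}
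\label{eqn:system:u}u=\Lambda_\eps(H,M)+\eps^2S_\eps(u\otimes u),\\
\label{eqn:system:H}-E_\eps\Delta H+\dv\big(\eps^{-1}T_\eps M+\eps\Sigma_\eps(u\otimes u)\big)\ \text{ is a gradient},\\
\label{eqn:system:M}-D_\eps\Delta M=\eps^2\dv\Phi_\eps(u,u).
\end{gather}
\end{subequations}
Then \eqref{eqn:ansatz} is a steady distributional solution of \eqref{eqn:NS}.
\end{prop}
\begin{proof}
We must check that $\tilde u(x,y)=\eps^2u(\eps x,y)$ is divergence free, and that in the original variables
\begin{equation}\label{eqn:perturbation}
L\tilde u+\dv(\tilde u\otimes\tilde u)+\nabla p=0 .
\end{equation}
By the definitions of $S$ and $\Lambda$, \eqref{eqn:system:u} implies that $\tilde u$ is divergence free, that $\av u=(H,M)$, and that the image of \eqref{eqn:perturbation} under $\Pi$ holds. It remains to consider the mean of \eqref{eqn:perturbation}.

Let $Z=S_\eps(u\otimes u)$. By Lemma~\ref{lem:symbols}\ref{lem:symbols:mean}, the horizontal part of the mean is, up to a gradient,
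\[
-\eps^4E_\eps\Delta H+\eps^3\dv(T_\eps M)+\eps^5\dv\av{2U_h\odot Z_h+u_h\otimes u_h}.
\]
By \eqref{eqn:system:H} this is a gradient, which we absorb into $\av p$. The vertical part is
\begin{equation}\label{eqn:vertical}
-\eps^4D_\eps\Delta M+\eps^5\dv\av{U_hZ_3+u_hu_3}.
\end{equation}
Incompressibility gives
\[
Z_3=-\eps\,\partial_y^{-1}\dv Z_h,\qquad u_3=M-\eps\,\partial_y^{-1}\dv u_h ,
\]
and therefore $\av{U_hZ_3+u_hu_3}=MH-\eps\Phi_\eps(u,u)$. As $M$ is radial and $H$ is azimuthal, $\dv(MH)=0$. Hence \eqref{eqn:vertical} vanishes by \eqref{eqn:system:M}.
\end{proof}

\section{The long-wave reduction}\label{sec:reduction}

\subsection{Analysis of the linearised operator}

To solve \eqref{eqn:system:M}, we need to know that $D$ has no zeros at finite wavenumbers. We adapt the continued fraction of Meshalkin and Sinai \cite{MS}. Its entries are complex when $V\neq0$, and we need estimates which hold however large $V$ is.

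\begin{lem}\label{lem:D}
Let $R\geq0$ and $V\in\R$ be any numbers with $R^2\leq2(1+V^2)$, and let $t>0$. When $\sigma=0$, the equations \eqref{eqn:OS} with $n\neq0$ have a unique solution with $v_0=1$ and $(n^2\omega_n)\in\ell^2$. Define $D$ by setting $b_3=tD$ in the equation with $n=0$. Then
\begin{equation}\label{eqn:Dpos}
D\geq1-\Big(\frac{4+2t}{4+3t}\Big)^2>0\quad\text{for }0<t<1,\qquad D\geq1\quad\text{for }t\geq1,
\end{equation}
and as $t\to0$,
\begin{equation}\label{eqn:Dexp}
D=1-\frac{R^2}{2(1+V^2)}\Big(1-\frac{3+V^2}{1+V^2}\,t\Big)+\cO(t^2).
\end{equation}
\end{lem}

By Lemma~\ref{lem:OS}, this $D$ agrees with the symbol in Lemma~\ref{lem:symbols}.

\begin{proof}
For $n\neq0$ the equations read
\[
\alpha_n\omega_n+i\beta(\omega_{n-1}+\omega_{n+1})=0,\qquad\alpha_n=\frac{(n^2+t)(n^2+t+inV)}{n^2+t-1}.
\]
For $n\geq1$, let $J_n$ be the tridiagonal operator on $\ell^2(\{n,n+1,\dots\})$ with diagonal entries $\alpha_j$ and off-diagonal entries $i\beta$. It is a bounded perturbation of a diagonal operator with compact inverse, and its real part is the diagonal operator with entries $\Re\alpha_j\geq4$. So $J_n$ is invertible, and the first diagonal entry $\gamma_n$ of $J_n^{-1}$ satisfies $0\leq\Re\gamma_n\leq\frac14$. Eliminating all but the first unknown shows that
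\begin{equation}\label{eqn:cf}
\gamma_n=\frac1{\alpha_n+\beta^2\gamma_{n+1}} .
\end{equation}
Since $\alpha_{-n}=\bar\alpha_n$, the same applies to negative indices, with $\bar\gamma_n$ in place of $\gamma_n$. This proves existence and uniqueness, and gives $\omega_1+\omega_{-1}=-2i\beta\omega_0\Re\gamma_1$, where $\omega_0=t-1$. The equation with $n=0$ is then $t^2D=t^2+2\beta^2(t-1)\Re\gamma_1$. Thus $D\geq1$ for $t\geq1$, and in general
\begin{equation}\label{eqn:Dformula}
D=1-\frac{R^2}2(1-t)\Re\frac1z,\qquad z=\frac t{\gamma_1}=(1+t)(1+t+iV)+t\beta^2\gamma_2 .
\end{equation}

Now let $0<t<1$, and write $W=\sqrt{1+V^2}$, so that $\beta^2\leq\frac12tW^2$. We have $|\alpha_n|\geq nW$ for all $n\geq1$, and $|\alpha_2|\geq\frac52W$. The off-diagonal part of $J_n$ has norm at most $2\beta\leq\sqrt2W$. Hence for $n\geq3$,
\[
|\gamma_n|\leq\frac1{(3-\sqrt2)W}\leq\frac2{3W},\qquad\text{and so}\qquad\beta^2|\gamma_n|\leq\frac W3 .
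\]
Inserting this into \eqref{eqn:cf} gives $|\gamma_2|\leq1/(2W)$, and $|\gamma_n|\leq9/(8nW)$ for $n\geq3$. In particular,
\[
W^2|\gamma_n|^2\leq\frac4{3n^2}\quad\text{for all }n\geq2 .
\]
The real parts are smaller. Let $q=W^2\sup_{n\geq2}\Re\gamma_n$, which is finite. For $n\geq2$ we have $\Re\alpha_n\leq(n^2+1)^2/n^2\leq\frac{25}{16}n^2$, and so \eqref{eqn:cf} gives
\[
W^2\Re\gamma_n=W^2|\gamma_n|^2\big(\Re\alpha_n+\beta^2\Re\gamma_{n+1}\big)\leq\frac{25}{12}+\frac q6 .
\]
Therefore $q\leq\frac52$. We have shown that
\[
|t\beta^2\gamma_2|\leq\tfrac14t^2W,\qquad0\leq\Re(t\beta^2\gamma_2)\leq\tfrac54t^2 .
\]
It follows that $|z|\geq W(1+t-\frac14t^2)\geq W(1+\frac34t)$, and that
\[
(1-t)\Re z\leq(1-t)\big(1+2t+\tfrac94t^2\big)=\big(1+\tfrac12t\big)^2-\tfrac94t^3 .
\]
As $R^2\leq2W^2$, these two bounds and \eqref{eqn:Dformula} yield \eqref{eqn:Dpos}. Finally, $\Re(1/z)=((1+t)^2+V^2)^{-1}+\cO(t^2)$, which gives \eqref{eqn:Dexp}.
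\end{proof}

We can now prove linear stability. Oscillatory instabilities are excluded by using the classical difference of enstrophy and energy, which for $0<t<1$ is a quadratic form with a single negative direction.

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{thm:main:stable}]
The condition $V\geq V_*$ gives $R^2\leq2(1+V^2)$. A normal mode with $k=0$ and zero mean has $u_3=0$ and $\sigma=-n^2-inV$ for some $n\neq0$. A normal mode with $k\neq0$ and $u_3=0$ has $\Re\sigma\leq-t$ by \eqref{eqn:Squire}. It remains to show that \eqref{eqn:OS}, with $b=0$, has no eigenvalue $\sigma$ with $\Re\sigma\geq0$.

If $t\geq1$ and $\Re\sigma\geq0$, every term in \eqref{eqn:OSenergy} is non-negative, so $v_n=0$ for $n\neq0$. The equation with $n=0$ then gives $v_0=0$.

Now let $0<t<1$. We first show that any eigenvalue with $\Re\sigma\geq0$ is real. Suppose not, and let $v$ be an eigenvector. Then $v^*_n=(-1)^n\bar v_{-n}$ is an eigenvector with eigenvalue $\bar\sigma\neq\sigma$. So $v$ and $v^*$ are linearly independent, and there is a combination
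\[
f(\tau)=c_1e^{\sigma\tau}v+c_2e^{\bar\sigma\tau}v^*
\]
with $f(0)\neq0$ and $f_0(0)=0$. It solves \eqref{eqn:OS} with $\sigma$ replaced by $\partial_\tau$. Let
\[
\mathcal E(\tau)=\sum_n(n^2+t)(n^2+t-1)|f_n(\tau)|^2 .
\]
Only the term with $n=0$ has a negative coefficient, so $\mathcal E(0)>0$. The computation which gave \eqref{eqn:OSenergy} shows that
\[
\mathcal E'+2t\mathcal E=-2\sum_nn^2(n^2+t)(n^2+t-1)|f_n|^2\leq0 .
\]
Thus $\mathcal E(\tau)\geq e^{-2t\tau}\mathcal E(0)$ for $\tau\leq0$. This is impossible, because $\mathcal E$ is bounded as $\tau\to-\infty$.

Next, $\sigma=0$ is not an eigenvalue. Indeed, an eigenvector would have $v_0\neq0$ by \eqref{eqn:OSenergy}, and then $D=0$, contradicting Lemma~\ref{lem:D}. Hence there are no eigenvalues on the imaginary axis, and this remains true as we decrease $R$ to $0$ with $V$ and $t$ fixed. The eigenvalues are those of the diagonal operator with entries $-(n^2+t+inV)$, plus $\beta$ times a bounded operator. So they are isolated, those with $\Re\sigma\geq0$ stay in a bounded set, and the total multiplicity of the latter does not change with $R$. When $R=0$ there are none.
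\end{proof}

The other consequence of Lemma~\ref{lem:D} concerns the multipliers
\[
P_\eps=-\eps^2D_\eps^{-1}\quad\text{for }\eps>0,\qquad P_0=-(1-d\Delta)^{-1}.
\]
By \eqref{eqn:tube}, $P_0$ is bounded from $\cH^j$ to $\cH^{j+2}$.

\begin{cor}\label{cor:P}
For sufficiently small $\eps>0$, the symbols of $P_\eps$ and $E_\eps^{-1}$ are analytic near $\mathcal T$. On $\mathcal T$, the symbol of $E_\eps^{-1}$ is bounded by $2$, and that of $P_\eps-P_0$ is bounded by $C\eps^2$.
\end{cor}
\begin{proof}
Let $K\in\mathcal T$ and $k=\eps K$, so that $|\Im k|\leq\eps$. Since $E\geq1$ for real $k$ and $E$ has bounded derivatives, $|E(k)|\geq\frac12$.

By \eqref{eqn:eps}, \eqref{eqn:Dexp} and the analyticity of $D$ in $t$, there is $k_0>0$ such that for $|k|\leq k_0$,
\[
D(k)=\eps^2(1+dK\cdot K)+\cO\big(\eps^4(1+|K|)^4\big).
\]
If $k_0$ and $\eps$ are small, \eqref{eqn:tube} then gives $|D(k)|\geq c\,\eps^2(1+|K|)^2$ for some $c>0$. Therefore
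\[
\Big|\frac{\eps^2}{D(k)}-\frac1{1+dK\cdot K}\Big|\leq\frac{C\eps^4(1+|K|)^4}{|D(k)|\,|1+dK\cdot K|}\leq C\eps^2 .
\]
For $|k|\geq k_0$, \eqref{eqn:Dpos} and the bound on the derivatives of $D$ show that $|D(k)|$ is bounded below, uniformly for small $\eps$. In this region the symbols of $P_\eps$ and $P_0$ are each $\cO(\eps^2)$.
\end{proof}

\subsection{The fixed point equation}

By Lemma~\ref{lem:integrate}, equations \eqref{eqn:system:H} and \eqref{eqn:system:M} hold if
\begin{equation}\label{eqn:MH}
M=P_\eps\cJ\Phi_\eps(u,u),\qquad H=E_\eps^{-1}\cK\big(\eps^{-1}T_\eps M+\eps\Sigma_\eps(u\otimes u)\big).
\end{equation}
Here $M$ is radial, and $H$ is equivariant and divergence free, hence azimuthal. To substitute these into \eqref{eqn:system:u}, we define
\begin{align*}
N_\eps(u,\varphi)&=\cJ\Phi_\eps(u,\varphi),\\
A_\eps M&=\Lambda_\eps\big(E_\eps^{-1}\cK(\eps^{-1}T_\eps M),\,M\big),\\
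B_\eps g&=\eps\Lambda_\eps\big(E_\eps^{-1}\cK\Sigma_\eps(g),\,0\big)+\eps^2S_\eps g .
\end{align*}
Then \eqref{eqn:system} is satisfied whenever $u\in\cX$ solves the single quadratic equation
\begin{equation}\label{eqn:fixed}
u=\cN_\eps(u,u),\qquad\text{where}\quad\cN_\eps(u,\varphi)=A_\eps P_\eps N_\eps(u,\varphi)+B_\eps(u\odot\varphi).
\end{equation}
Formula \eqref{eqn:Phi} also makes sense for $\eps=0$, where $V=V_*$, and so defines $N_0$. We set
\[
\xi=\partial_VU|_{V=V_*},\qquad A_0M=M\xi,\qquad\cN_0=A_0P_0N_0 .
\]

\begin{prop}\label{prop:converge}
For sufficiently small $\eps\geq0$, $\cN_\eps$ is a bounded symmetric bilinear map from $\cX\times\cX$ to $\cX$, and $\|\cN_\eps-\cN_0\|\leq C\eps$.
\end{prop}
\begin{proof}
All of the maps involved preserve reality and helical symmetry, so we only need to estimate them. By Lemma~\ref{lem:S} and $V-V_*=\cO(\eps^2)$, the symbols of $S_\eps$ and $\Lambda_\eps$ are bounded on $\mathcal T$, and those of $S_\eps-S_0$ and $\Lambda_\eps-\Lambda_0$ are $\cO(\eps(1+|K|))$.

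Each term in \eqref{eqn:Phi} contains one derivative in $X$, so $\Phi_\eps$ is uniformly bounded from $\cX\times\cX$ to $\cH^1$. It depends on $\eps$ only through $U_h$ and $S_\eps$, so $\Phi_\eps-\Phi_0$ is $\cO(\eps)$ as a map into $\cH^0$. By Lemma~\ref{lem:integrate},
\begin{equation}\label{eqn:Nbounds}
\|N_\eps\|_{\cX\times\cX\to\cH^2}\leq C,\qquad\|N_\eps-N_0\|_{\cX\times\cX\to\cH^1}\leq C\eps .
\end{equation}

By Lemma~\ref{lem:symbols}\ref{lem:symbols:T}, the symbol of $\eps^{-1}T_\eps$ is bounded by $C\min(|K|,\eps|K|^2)$. So this operator has norm $\cO(1)$ from $\cH^2$ to $\cH^1$, and norm $\cO(\eps)$ from $\cH^3$ to $\cH^1$. Now $E_\eps^{-1}\cK$ is uniformly bounded from $\cH^1$ to $\cH^2$, and $\Lambda_0(0,M)=A_0M$ by \eqref{eqn:Lambda0}. Hence, on radial functions,
\begin{equation}\label{eqn:Abounds}
\|A_\eps\|_{\cH^2\to\cX}\leq C,\qquad\|A_\eps-A_0\|_{\cH^3\to\cX}\leq C\eps .
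\end{equation}
Since $\Sigma_\eps$ is uniformly bounded from $\cX^2$ to $\cH^2$, we also have $\|B_\eps(u\odot\varphi)\|_\cX\leq C\eps\|u\|_\cX\|\varphi\|_\cX$.

Finally, we write
\begin{equation}\label{eqn:split}
A_\eps P_\eps N_\eps-A_0P_0N_0=A_\eps(P_\eps-P_0)N_\eps+A_\eps P_0(N_\eps-N_0)+(A_\eps-A_0)P_0N_0 .
\end{equation}
The first term on the right is $\cO(\eps^2)$ by Corollary~\ref{cor:P}. The other two are $\cO(\eps)$ by \eqref{eqn:Nbounds} and \eqref{eqn:Abounds}, because $P_0$ gains two derivatives.
\end{proof}

We now identify the limiting equation.

\begin{lem}\label{lem:N0}
For real radial $M,\tilde M\in\cH^2$, we have $N_0(M\xi,\tilde M\xi)=aM\tilde M$.
\end{lem}
\begin{proof}
By polarisation we may take $\tilde M=M$. Let $u=M\xi$ and $Z=S_0(u\otimes u)$, and evaluate everything at $V=V_*$. By \eqref{eqn:cell} with $k=0$, we have $Z_3=0$ and
\[
(V\partial_y-\partial_y^2)Z_h=-M^2\,\partial_y\partial_VU_h .
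\]
Differentiating \eqref{eqn:laminarODE} twice in $V$, we conclude that $Z_h=\frac12M^2\partial_V^2U_h$.

Any linear combination $G$ of $e$ and $e^\perp$ satisfies $\partial_y^{-1}G=-G^\perp$. Therefore
\begin{align*}
\Phi_0(u,u)&=-\tfrac12\big\langle U_h\otimes(\partial_V^2U_h)^\perp+\partial_VU_h\otimes(\partial_VU_h)^\perp\big\rangle\nabla(M^2)\\
&=-\tfrac12\big(\partial_V\big\langle U_h\otimes(\partial_VU_h)^\perp\big\rangle\big)\nabla(M^2).
\end{align*}
By \eqref{eqn:dVU}, $(\partial_VU_h)^\perp=(U_h-VU_h^\perp)/(1+V^2)$. Moreover $\av{U_h\otimes U_h}=\frac12R^2I$, while the constant matrix $\av{U_h\otimes U_h^\perp}$ is antisymmetric and so does not contribute to the divergence. Hence
\[
\dv\Phi_0(u,u)=-\frac12\,\partial_V\Big(\frac{F^2}{2(1+V^2)^2}\Big)\Delta(M^2)=\frac{F^2V_*}{(1+V_*^2)^3}\Delta(M^2)=a\Delta(M^2).
\]
So $N_0(u,u)-aM^2$ is harmonic and square integrable, and therefore zero.
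\end{proof}

Thus the solutions of $u=\cN_0(u,u)$ are the fields $u=M\xi$ with $M-d\Delta M+aM^2=0$. One of them is
\[
u^0=-a^{-1}Q_d\,\xi .
\]

\begin{prop}\label{prop:exist}
For all sufficiently small $\eps>0$, \eqref{eqn:fixed} has a solution $u^\eps\in\cX$ with $\|u^\eps-u^0\|_\cX\leq C\eps$.
\end{prop}
\begin{proof}
We first show that $\mathcal L=I-2\cN_0(u^0,\,\cdot\,)$ is invertible on $\cX$. By Lemma~\ref{lem:N0}, $\mathcal L\varphi=f$ holds if and only if $\varphi=f+M\xi$, where $M\in\cH^2$ is radial and
\[
M-2(1-d\Delta)^{-1}(Q_dM)=2P_0N_0(u^0,f).
\]
As $Q_d$ decays, multiplication by $Q_d$ is compact from $\cH^2$ to $\cH^0$. So the operator on the left is Fredholm of index $0$ on the radial functions in $\cH^2$. It is injective by Theorem~\ref{thm:Q}, and hence $\mathcal L$ has a bounded inverse.

Setting $u=u^0+\varphi$, we can write \eqref{eqn:fixed} as
\[
\varphi=\mathcal L^{-1}\big((\cN_\eps-\cN_0)(u^0+\varphi,u^0+\varphi)+\cN_0(\varphi,\varphi)\big).
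\]
By Proposition~\ref{prop:converge}, if $C_1$ is large and $\eps$ is small, the right hand side maps the ball $\|\varphi\|_\cX\leq C_1\eps$ to itself with Lipschitz constant $\cO(\eps)$. The result follows from the contraction mapping theorem.
\end{proof}

\subsection{Regularity and estimates}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{thm:main:exist}]
Let $\bu^\eps(x,y)=U(y)+\eps^2u^\eps(\eps x,y)$. With $M$ and $H$ defined by \eqref{eqn:MH}, Proposition~\ref{prop:system} shows that $\bu^\eps$ is a steady distributional solution of \eqref{eqn:NS}. It is bounded and locally in $H^1$, so it and its pressure are smooth by interior regularity for the Stokes system. By \eqref{eqn:embedding} and Proposition~\ref{prop:exist},
\[
|\bu^\eps(x,y)-U(y)-\eps^2u^0(\eps x,y)|\leq C\eps^3e^{-\eps|x|/3}.
\]
Since $\partial_VU=\xi+\cO(\eps^2)$ and $Q_d(X)\leq Ce^{-|X|/3}$, this gives \eqref{eqn:asym}. In particular $\bu^\eps_3(0,y)-V=-\eps^2Q(0)/a+\cO(\eps^3)$ is non-zero, and so $\bu^\eps$ is fully localised.
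\end{proof}

\section{Instability}\label{sec:instability}

In this section we prove Theorem~\ref{thm:main2}. We seek an eigenfunction of the form $\varphi(\eps x,y)$, with eigenvalue $\sigma=\eps^4s$. It need not decay as quickly as $u^\eps$, so we now work in the unweighted space $\cY$ of real helical vector fields in $H^2(\R^2;H^1(\T))$, and only evaluate symbols at real $K$.

\subsection{The limiting eigenvalue problem}

For $s\geq0$, let $\Gamma_s$ be the multiplier with symbol
\[
\frac{|K|^2}{s+|K|^2+d|K|^4},
\]
and consider the operator $G_s=2Q_d^{1/2}\Gamma_sQ_d^{1/2}$ on the radial functions in $L^2(\R^2)$. It is compact, self-adjoint and non-negative. Let $\mu(s)$ be its largest eigenvalue.

\begin{lem}\label{lem:s0}
The function $\mu$ is continuous and strictly decreasing on $(0,\infty)$, and there is a unique $s_0>0$ with $\mu(s_0)=1$. For $s$ near $s_0$, the eigenvalue $\mu(s)$ is simple.
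\end{lem}
\begin{proof}
The symbol of $\Gamma_s$ is strictly decreasing in $s$ for $K\neq0$. In the supremum norm it is continuous in $s>0$, and tends to $0$ as $s\to\infty$. So $\mu$ is continuous and strictly decreasing, and tends to $0$. As $s\to0$, $G_s$ converges strongly to $G_0$, and $G_0Q_d^{3/2}=2Q_d^{3/2}$ by \eqref{eqn:Q}. Therefore $\mu(s)>1$ for small $s$, and $s_0$ exists and is unique.

By the Birman--Schwinger principle, the number of eigenvalues of $G_0$ in $[1,\infty)$ equals the number of non-positive eigenvalues of $1-d\Delta-2Q_d$ on radial functions. By Theorem~\ref{thm:Q} this number is one. Since $G_s\leq G_0$, the second eigenvalue of $G_s$ is at most that of $G_0$, which is less than $1$.
\end{proof}

\subsection{Persistence of the eigenvalue}

\begin{prop}\label{prop:eigen}
Let $\mathcal I\subset(0,\infty)$ be a compact interval. For sufficiently small $\eps>0$ there are bounded operators $\cM_\eps(s)$ on $\cY$, continuous in norm with respect to $s\in\mathcal I$, with the following properties.
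\begin{enumerate}[label=\rm(\alph*)]
\item\label{prop:eigen:a} If $\varphi=\cM_\eps(s)\varphi$, then $e^{\eps^4s\tau}\varphi(\eps x,y)$ solves the linearisation of \eqref{eqn:NS} about $\bu^\eps$.
\item\label{prop:eigen:b} Uniformly in $s\in\mathcal I$, we have $\|\cM_\eps(s)-\cM_0(s)\|\leq C\eps$, where
\[
\cM_0(s)=-2A_0\Gamma_sN_0(u^0,\,\cdot\,).
\]
\end{enumerate}
\end{prop}
\begin{proof}
Let $e_3$ be the vertical unit vector. In the original variables, $\Pi\varphi$ is the divergence of the matrix field $(\partial_y^{-1}\varphi)\otimes e_3$, which has zero mean. We put
\[
Y=S_\eps\big((\partial_y^{-1}\varphi)\otimes e_3\big),
\]
which is bounded in $\cY$ by $C\|\varphi\|_\cY$. Let $\mathbb P$ be the Leray projection on $\R^2$. The computation in the proof of Proposition~\ref{prop:system}, with $u\otimes u$ replaced by $2u^\eps\odot\varphi$ and with the term $\eps^4s\varphi$ included, shows that the eigenvalue equation holds if
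\begin{subequations}\label{eqn:eig}
\begin{gather}
\label{eqn:eig:phi}\varphi=\Lambda_\eps(H,M)+2\eps^2S_\eps(u^\eps\odot\varphi)+\eps^4sY,\\
\label{eqn:eig:H}(\eps^2s-E_\eps\Delta)H=-\mathbb P\dv\big(\eps^{-1}T_\eps M+2\eps\Sigma_\eps(u^\eps\odot\varphi)+\eps^3s\av{2U_h\odot Y_h}\big),\\
\label{eqn:eig:M}(\eps^2s-D_\eps\Delta)M=\eps^2\dv\big(2\Phi_\eps(u^\eps,\varphi)+\eps^2s\av{U_h\,\partial_y^{-1}\dv Y_h}\big).
\end{gather}
\end{subequations}
As before, the products of horizontal and vertical means drop out of \eqref{eqn:eig:M}, since they are equivariant and azimuthal. Given $\varphi\in\cY$, we define $M$ by \eqref{eqn:eig:M}, then $H$ by \eqref{eqn:eig:H}, and let $\cM_\eps(s)\varphi$ be the right hand side of \eqref{eqn:eig:phi}. Then \ref{prop:eigen:a} holds by construction.

For the estimates, let $\|\varphi\|_\cY\leq1$. Every term of $\Sigma_\eps(u^\eps\odot\varphi)$ and $\Phi_\eps(u^\eps,\varphi)$ contains a factor $u^\eps$, which carries the exponential weight. So $\Sigma_\eps(u^\eps\odot\varphi)$ is bounded in $\cH^2$, and the proof of \eqref{eqn:Nbounds}, together with Proposition~\ref{prop:exist}, gives
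\[
\|N_\eps(u^\eps,\varphi)\|_{\cH^2}\leq C,\qquad\|N_\eps(u^\eps,\varphi)-N_0(u^0,\varphi)\|_{\cH^1}\leq C\eps .
\]

The solution of \eqref{eqn:eig:M} is
\[
M=-\Gamma_{s,\eps}\big(2N_\eps(u^\eps,\varphi)+\eps^2s\,\Delta^{-1}\dv\av{U_h\,\partial_y^{-1}\dv Y_h}\big),
\]
where $\Gamma_{s,\eps}$ has symbol $|K|^2\lambda/(|K|^2+s\lambda)$, with $\lambda=\eps^2/D(\eps K)>0$. This expression is $1$-Lipschitz in $\lambda\geq0$, and at $\lambda=(1+d|K|^2)^{-1}$ it is the symbol of $\Gamma_s$. So $\Gamma_{s,\eps}-\Gamma_s=\cO(\eps^2)$ on $H^2$, by Corollary~\ref{cor:P}. The term containing $Y$ is a multiplier of order zero applied to $\eps^2Y$. Therefore
\begin{equation}\label{eqn:Mlimit}
M=-2\Gamma_sN_0(u^0,\varphi)+\cO(\eps)\quad\text{in }H^2,
\end{equation}
and the first term on the right is bounded in $H^4$.

We next consider the three terms on the right of \eqref{eqn:eig:H}. Since $E\geq1$, the symbol on the left is at least $\eps^2s+|K|^2$. The first term contributes to $H$ a multiplier of size $\cO(\min(\eps|K|,1))$ applied to $M$, and by \eqref{eqn:Mlimit} this is $\cO(\eps)$ in $H^2$. The second contributes $\cO(\eps)$ in $H^2$, because $\mathbb P\dv\Sigma_\eps=\Delta\cK\Sigma_\eps$ by Lemma~\ref{lem:integrate}. The third contributes $\cO(\eps^2)$, because $|K|/(\eps^2s+|K|^2)\leq1/(2\eps\sqrt s)$. Hence $H=\cO(\eps)$ in $H^2$.

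Finally, the symbol of $\Lambda_\eps-\Lambda_0$ is $\cO(\min(\eps(1+|K|),1))$, so \eqref{eqn:Mlimit} gives $\Lambda_\eps(0,M)=\cM_0(s)\varphi+\cO(\eps)$ in $\cY$. This proves \ref{prop:eigen:b}. Differentiating either $(\eps^2s+E|K|^2)^{-1}$ or $(\eps^2s+D|K|^2)^{-1}$ in $s$ multiplies it by a factor of size at most $1/s$, which gives continuity in $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
The two products of a pair of bounded operators have the same non-zero spectrum, with the same algebraic multiplicities. So the non-zero spectrum of $\cM_0(s)$ is that of
\[
M\mapsto-2\Gamma_sN_0(u^0,M\xi)=2\Gamma_s(Q_dM)
\]
on the radial functions in $H^2$, where we have extended Lemma~\ref{lem:N0} by density. For the same reason, this is the non-zero spectrum of $G_s$.

Let $\mathcal I=[s_0-\eta,s_0+\eta]$, with $\eta>0$ small. By Lemma~\ref{lem:s0}, for $s\in\mathcal I$ the number $\mu(s)$ is an algebraically simple eigenvalue of $\cM_0(s)$, uniformly separated from the rest of the spectrum. By Proposition~\ref{prop:eigen}\ref{prop:eigen:b}, for small $\eps$ the operator $\cM_\eps(s)$ has exactly one eigenvalue $\mu_\eps(s)$ near $\mu(s)$. It is continuous in $s$, converges uniformly to $\mu(s)$, and is real because $\cM_\eps(s)$ is real.

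Since $\mu(s_0-\eta)>1>\mu(s_0+\eta)$, the intermediate value theorem gives $s_\eps\in\mathcal I$ with $\mu_\eps(s_\eps)=1$. Then $\mu(s_\eps)\to1$, and so $s_\eps\to s_0$. By Proposition~\ref{prop:eigen}\ref{prop:eigen:a}, the corresponding eigenvector gives an eigenfunction in $H^1(\Omega)$, with eigenvalue $\sigma=\eps^4s_\eps$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:integrate}}\label{sec:appendix}

\begin{proof}
We use polar coordinates, with unit vectors $e_r$ and $e_\theta$. Along each ray from the origin, the weight in $\cH^0$ is $e^{br}$ for some $b\geq\frac13$. If $g$ and $f$ are radial and $|g(r)|\leq\int_r^\infty|f(\varrho)|\,d\varrho$, then
\[
r^{1/2}e^{br}|g(r)|\leq\int_r^\infty e^{-b(\varrho-r)}\,\varrho^{1/2}e^{b\varrho}|f(\varrho)|\,d\varrho .
\]
Applying Young's inequality on each ray and integrating over the angle gives
\begin{equation}\label{eqn:Hardy}
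\|g\|_{\cH^0}\leq3\|f\|_{\cH^0}.
\end{equation}
The reflection $X_2\mapsto-X_2$ acts isometrically on vector and matrix fields in $\cH^j$. So the projections onto their even and odd parts under this action are bounded.

For (a), write $\Phi=\Phi_re_r+\Phi_\theta e_\theta$. The first term is the even part of $\Phi$, and the second is divergence free. Let
\[
\cJ\Phi=-\int_r^\infty\Phi_r(\varrho)\,d\varrho .
\]
This is bounded in $\cH^0$ by \eqref{eqn:Hardy}. Its gradient is $\Phi_re_r\in\cH^j$ away from the origin, and hence on all of $\R^2$, since a point is removable for $H^1$. The claims in (a) follow.

For (b), the odd part of $\Sigma$ is
\[
\Sigma^o=\Sigma_{r\theta}(r)\,(e_r\otimes e_\theta+e_\theta\otimes e_r).
\]
The distribution $\curl\dv(\Sigma-\Sigma^o)$ is radial and odd under the reflection, so it vanishes, and $\dv(\Sigma-\Sigma^o)$ is a gradient. Let
\[
\cK\Sigma=h=h_\theta e_\theta,\qquad h_\theta(r)=-r\int_r^\infty\frac{\Sigma_{r\theta}(\varrho)}\varrho\,d\varrho .
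\]
Then $h$ is bounded in $\cH^0$ by \eqref{eqn:Hardy}, and in $L^\infty$ by the Cauchy--Schwarz inequality. Away from the origin we have $\dv h=0$ and
\[
\nabla h+(\nabla h)^{\mathsf T}=r\Big(\frac{h_\theta}r\Big)'(e_r\otimes e_\theta+e_\theta\otimes e_r)=\Sigma^o .
\]
As $h$ is bounded, both identities hold as distributions on $\R^2$. Taking the divergence gives $\Delta h=\dv\Sigma^o$, so $\Delta h-\dv\Sigma$ is a gradient. Finally,
\[
h=(1-\Delta)^{-1}h-(1-\Delta)^{-1}\dv\Sigma^o ,
\]
and $\Re(1+K\cdot K)\geq\frac79+|\Re K|^2$ on $\mathcal T$. Hence $\|h\|_{\cH^{j+1}}\leq C\|\Sigma\|_{\cH^j}$ for $j=0,1$.
\end{proof}

\end{document}
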